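\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsfonts, amsthm, amssymb, amsmath, stmaryrd}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{$\A_{\mathrm{inf}}$ is infinite dimensional everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_{\mathrm{inf}}$ be the ring of Witt vectors of a complete, perfect, nondiscrete valuation ring of rank one and characteristic $p$. We show that every localization of every quotient of $\A_{\mathrm{inf}}$ has Krull dimension at most $1$ or at least $2^{\aleph_1}$, and that every saturated chain of primes has at most three or at least $2^{\aleph_1}$ members. We list the primes of finite height and of finite coheight, and we show that the bound $2^{\aleph_1}$ cannot be improved in ZFC.
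\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $R$ be a perfect ring of characteristic $p$ which is a complete valuation ring for a nondiscrete valuation $v$ of rank $1$. Write $\m$ for its maximal ideal, $\kappa$ for its residue field and $\varpi$ for an element of valuation $1$. Fontaine's ring $\A \coloneqq \A_{\mathrm{inf}} = W(R)$ is local, with maximal ideal $\M = (p, W(\m))$, and in $p$-adic Hodge theory it is often treated like a regular local ring of dimension $2$. Nevertheless, Lang and Ludwig \cite{LL} proved that its Krull dimension is infinite, and Du \cite{Du} found a chain of $2^{\aleph_0}$ primes in it. These results produce particular long chains. They leave open whether other parts of the spectrum have dimension $2$, $3$, and so on. We prove that this never happens.

\begin{thm}\label{main thm}
\begin{enumerate}[(a)]
\item[]
\item If $P_0 \subset P_1 \subset P_2$ are distinct prime ideals of $\A$, then there is a chain of $2^{\aleph_1}$ prime ideals between $P_0$ and $P_2$. Hence every localization of every quotient of $\A$ has Krull dimension at most $1$ or at least $2^{\aleph_1}$.
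\item Every saturated chain of prime ideals of $\A$ has at most three or at least $2^{\aleph_1}$ members.
\end{enumerate}
\end{thm}

The chain $(0) \subset (p) \subset \M$ is saturated. So the number three in (b) is optimal, and the chain in (a) cannot always pass through $P_1$. Bhatt \cite{Bhatt} and Kedlaya \cite{Kedlaya} observed that $\A$ contains the four primes
\begin{equation}\label{BK chain}
(0) \subset \pp \coloneqq \bigcup_{k \geq 0} [\varpi^{1/p^k}]\A \subset W(\m) \subset \M .
\end{equation}
Applied to this one chain, Theorem \ref{main thm} gives back the theorems of Lang--Ludwig and Du. We can also say exactly which primes have finite height or coheight.

\begin{thm}\label{heights}
Let $P$ be a prime ideal of $\A$ other than $(0)$ and $\M$. If $P \not\subseteq W(\m)$, then $P$ is principal and $\dim \A_P = \dim \A/P = 1$. If $P \subseteq W(\m)$, then
\begin{enumerate}[(a)]
\item $\dim \A_P = 1$ for $P = \pp$, and $\dim \A_P \geq 2^{\aleph_1}$ otherwise;
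\item $\dim \A/P = 1$ for $P = W(\m)$, and $\dim \A/P \geq 2^{\aleph_1}$ otherwise.
\end{enumerate}
\end{thm}

If $R$ has cardinality $2^{\aleph_0}$ and the continuum hypothesis holds, then $\A$ has only $2^{\aleph_1}$ subsets, so all these lower bounds are equalities. One might hope to replace $2^{\aleph_1}$ in general by $2^{2^{\aleph_0}}$, or at least by the successor of $2^{\aleph_0}$. This is not possible.

\begin{thm}\label{sharp}
It is relatively consistent with ZFC that $2^{\aleph_1} = 2^{\aleph_0}$ and that, for every $R$, the ring $\A$ has a prime $P$ with $\dim \A_P = \dim \A/P = 2^{\aleph_1}$.
\end{thm}

For the power series ring $R\llbracket X \rrbracket$, the lower bounds $\aleph_0$, $2^{\aleph_0}$ and $2^{\aleph_1}$ on the dimension of the whole ring are due to Arnold \cite{Arnold}, Kang--Park \cite{KP} and Toan--Kang \cite{TK}. Garzella \cite{Garzella} treats perfectoid Tate algebras. The idea of obtaining $2^{\aleph_1}$ primes from orders of growth goes back to Henriksen's work on entire functions \cite{Henriksen}.

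Like Du, we use the zeros of elements of $\A$ in the sense of Fargues and Fontaine \cite{FF}. To reach arbitrary primes, we replace the Newton polygon by a superharmonic function on the tree of all discs (compare \cite{BR, KedlayaWitt}). The link with ideals is Proposition \ref{strategy prop}. Its first half is a Nullstellensatz in the spirit of the Brian\c{c}on--Skoda theorem and of van der Put's corona theorem \cite{vdP}. Its second half adapts Lazard's method of prescribing zeros at the cost of a few additional ones \cite{Lazard}. In Sections \ref{strategy section}--\ref{height section} we deduce the three theorems from this proposition, which is proved last.

\textbf{Notation.} As in \cite{LL}, the symbol $\subset$ means strict inclusion. A chain of primes is \emph{saturated} if it contains every prime that lies between two of its members and is comparable with all of them. An infinite Krull dimension is understood as the supremum of the cardinalities of chains of primes. We put $\N = \{1, 2, \ldots\}$. When an ultrafilter $\cU$ is given, ``for most $n$'' means for all $n$ in some member of $\cU$.

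\section{Review of zeros and discs}\label{review}

Let $K$ be the fraction field of $R$, let $C$ be a completed algebraic closure of $K$, and let $G$ be the absolute Galois group of $K$. For a perfect complete extension $L$ of $K$ put $\A_L = W(\mathcal{O}_L)$. If $L/K$ is finite, $G_L \subseteq G$ denotes the corresponding subgroup.

For $f = \sum [b_n]p^n \in \A_C$ and $s \geq 0$ put $v_s(f) = \inf_n (v(b_n) + ns)$. The \emph{degree} of $f$ is the least $n$ such that $b_n$ is a unit, or $\infty$ if there is none. It equals $\lim_{s \to 0} v_s(f)/s$. We call $f$ \emph{primitive} if its degree is finite. Let $Y$ be the set of ideals $y = (\xi_y)$ of $\A_C$ generated by an element of degree one. Its elements are called \emph{points}, and we include the point $o = (p)$. We use the following facts from \cite[Sections 1.4, 1.5 and 2.2--2.4]{FF}.
\begin{itemize}
\item Each $v_s$ is a valuation, and the slopes of the Newton polygon of a product are those of the factors taken together. (Slopes are counted as nonnegative numbers.)
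\item For $y \in Y$, the ring $\A_C/y$ is a complete valuation ring of rank $1$. Its valuation $v_y$ satisfies $v_y([b]) = v(b)$, and each of its elements is the class of some $[b]$.
\item The pairing $\pr{y}{z} \coloneqq v_y(\xi_z) \in (0, \infty]$ is symmetric, is infinite only for $y = z$, and satisfies $\pr{y}{y''} \geq \min(\pr{y}{y'}, \pr{y'}{y''})$.
\item If $s > 0$ is a slope of $f$, then $f \in y$ for some $y$ with $\pr{o}{y} = s$.
\end{itemize}
It follows that a nonzero $f$ has a finite or infinite sequence of zeros $z_1, z_2, \ldots$, listed with multiplicity and with $\pr{o}{z_i}$ nonincreasing. For large $N$ we have
\begin{equation}\label{factorization}
f = \Bigl(\prod_{i \leq N} \xi_{z_i}\Bigr) f_N, \qquad f_N \equiv [c_N] \bmod p, \quad c_N \neq 0,
\end{equation}
where $v(c_N) \to v_0(f)$ and the largest slope $s_N$ of $f_N$ tends to $0$. Since $v_y(f_N) = v(c_N)$ as soon as $s_N < v_y(p)$, we obtain Jensen's formula
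\[
v_y(f) = v_0(f) + \sum_i \pr{y}{z_i}.
\]

For $0 < a \leq \infty$, the \emph{disc} of \emph{depth} $a$ about $y$ is $D(y,a) = \{z \in Y : \pr{y}{z} \geq a\}$. We identify points with discs of infinite depth. The discs form a tree $T$, whose \emph{rays} are the paths $t \mapsto D(y,t)$. The pairing extends to $T$ by $\pr{D(y,a)}{D(z,b)} = \min(a, b, \pr{y}{z})$, and it remains ultrametric.

A \emph{potential} is a function on $T$ that is finite on discs of finite depth and has the form
\[
u = c + \sum_i \pr{\,\cdot\,}{x_i},
\]
where $c \geq 0$ and $(x_i)$ is a countable $G$-stable family of discs, with repetitions allowed. We call $c$ the \emph{constant term} and the $x_i$ the \emph{atoms}. It suffices to check finiteness at one disc of finite depth. Every disc $x$ contains only a finite number $m_u(x)$ of atoms. In particular, each atom has a finite $G$-orbit. We have
\begin{equation}\label{integral}
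u(D(y,a)) = c + \int_0^a m_u(D(y,t))\,dt,
\end{equation}
so $u$ is nondecreasing and concave along rays.

For $0 \neq f \in \A$, let $u_f$ be the potential whose constant term is $v_0(f)$ and whose atoms are the zeros of $f$. Thus $u_f(y) = v_y(f)$ and $u_f(D(o,s)) = v_s(f)$. We also put $u_0 = \infty$. If $\pr{y_j}{y}$ increases strictly to $a$, then every potential satisfies $u(y_j) = u(D(y, \pr{y_j}{y}))$ for large $j$, and therefore
\begin{equation}\label{limit}
u(D(y,a)) = \lim_j u(y_j).
\end{equation}
Hence inequalities between potentials can be checked on $Y$, and $f \mapsto u_f(x)$ is a valuation for every disc $x$.

The elements of $\A$ need not have $k$-th roots, but there is a substitute. For a potential $u$ and $k \in \N$ put
\[
u^{[k]}(D(y,a)) = \frac{c}{k} + \int_0^a \Bigl\lfloor \frac{m_u(D(y,t))}{k} \Bigr\rfloor dt .
\]
Then $u/k - a \leq u^{[k]} \leq u/k$ on discs of finite depth $a$.

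\begin{lem}\label{potentials}
Let $u$ and $u'$ be potentials.
\begin{enumerate}
\item\label{ops} The functions $\min(u,u')$ and $u^{[k]}$ are potentials.
\item\label{lip} For all $y, z \in Y$ we have $\min(u(y), \pr{y}{z}) = \min(u(z), \pr{y}{z})$.
\item\label{dom} Suppose that $u$ has constant term $0$ and that its atoms have finite depth. If $u \leq u'$ at the atoms of $u$, then $u \leq u'$ everywhere.
\item\label{harnack} If $z \in Y$ has finite orbit and $U = \sum_{z' \in Gz} \pr{\,\cdot\,}{z'}$, then $u/U$ is nonincreasing along the ray to $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A potential is nonnegative, $G$-invariant and continuous along rays. Inside a given disc it has slope $0$ outside finitely many rays, and on these it consists of finitely many linear pieces with nonnegative integer slopes. It is also \emph{superharmonic}: at each disc of finite depth, the incoming slope is at least the sum of the slopes in the directions leading to smaller discs. Conversely, a function with these properties is a potential. Indeed, \eqref{integral} holds if we give each disc the multiplicity ``incoming slope minus outgoing slopes'', which at a point is the final slope of its ray.

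So only superharmonicity needs to be checked. For $u^{[k]}$ it follows from the superadditivity of the floor function. If $u(x) \leq u'(x)$, then $\min(u,u')$ lies below $u$ and agrees with it at $x$. Hence its incoming slope at $x$ is at least that of $u$, and its outgoing slopes are at most those of $u$.

(2) If $D(y, \pr{y}{z})$ contains an atom, then $u \geq \pr{y}{z}$ on this disc. Otherwise $u$ is constant on it.

(3) Passing to partial sums, we may assume that $u$ has finitely many atoms. Let $S$ be the finite tree of discs containing one of them. The function $u' - u$ has a nonnegative limit at depth $0$ and is nondecreasing along rays outside $S$. If it takes a negative value, it therefore attains a negative minimum. Let $x$ be a maximal disc where it does so. At $x$ the incoming slope of $u'-u$ is negative and the outgoing slopes are nonnegative. But $x$ is not an atom of $u$, so $u' - u$ is superharmonic at $x$, a contradiction.

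(4) Let $z \in x' \subseteq x$, and let $r$ be the number of conjugates of $x'$ contained in $x$. Then $m_U(x) = r\, m_U(x')$ and $m_u(x) \geq r\, m_u(x')$. So along the ray, $u$ is a nonnegative concave function of $U \in (0,\infty)$.
\end{proof}

A point is \emph{$L$-rational} if it has a generator in $\A_L$. The next lemma is a version for $Y$ of a theorem of Ax \cite{Ax}. Note first that for a finite Galois extension $M/L$ of perfect complete fields we have
\begin{equation}\label{trace}
\Tr(\m_M) = \m_L .
\end{equation}
Indeed, some $c \in \m_M$ has nonzero trace, and $\Tr(c^{1/p^n}) = \Tr(c)^{1/p^n}$.

\begin{lem}\label{rational}
Let $L/K$ be finite and let $D(y,a)$ be stable under $G_L$. Then $D(y,a')$ contains an $L$-rational point for every $a' < a$. If $a = \infty$, then $y$ is $L$-rational.
\end{lem}

\begin{proof}
We may assume $y \neq o$. Let $z = (\xi)$, with $\xi \in \A_L$, be a point such that $s \coloneqq \pr{y}{z} < a$. Put $s' = \min(a, s + v_y(p))$ and let $0 < \epsilon < s' - s$. Choose $b$ with $\xi \equiv [b] \bmod y$. Then $v(b) = s$ and $y = (\xi - [b])$. For $\sigma \in G_L$ we get $v_y([b] - [\sigma b]) = \pr{y}{\sigma y} \geq a$. Now
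\[
[b] - [b'] \equiv [b - b'] \bmod p[b] \qquad \text{whenever } v(b') \geq v(b),
\]
so $v(b - \sigma b) \geq s'$. Choose $b_1$ in a finite Galois extension $M/L$ with $v(b - b_1) \geq s'$, and choose $c \in \m_M$ with $v(\Tr c) < \epsilon$. Then $b' = \Tr(cb_1)/\Tr(c) \in L$ satisfies $v(b - b') \geq s' - \epsilon$. By the same congruence, the $L$-rational point $z' = (\xi - [b'])$ has $\pr{y}{z'} \geq s' - \epsilon$.

Starting from $z = o$, finitely many such steps prove the first claim. If $a = \infty$ and the process does not reach $y$, take $\epsilon = v_y(p)/2$ at each step. The generators then converge $(p, [\varpi])$-adically in $\A_L$ to a generator of $y$.
\end{proof}

\begin{lem}\label{generic}
Let $(x_j)$ be a countable family of discs of finite depths $a_j$ such that every disc contains $x_j$ for only finitely many $j$. Suppose that $x_j$ is stable under $G_{L_j}$, with $L_j/K$ finite. Let $Z \subseteq Y$ be a $G$-stable set with finitely many points in each disc. Then there are $L_j$-rational points $z_j$ and discs $D(z_j, \beta_j) \supseteq x_j$ with $\beta_j \geq a_j/2$ such that the sets
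\[
O_j = \{y \in Y : \pr{y}{\sigma z_j} > \beta_j \text{ for some } \sigma \in G\}
\]
are disjoint from each other and from $Z$. In particular, for $\sigma \in G$,
\begin{equation}\label{compare}
\pr{y}{\sigma z_j} \geq \tfrac12 \pr{y}{\sigma x_j} \ \text{ for all } y, \qquad \pr{y}{\sigma z_j} \leq \pr{y}{\sigma x_j} \ \text{ for } y \notin O_j .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{rational} there is a point $z_j^0 = (\xi_j)$ with $\xi_j \in \A_{L_j}$ and $\pr{z_j^0}{x_j} \geq 3a_j/4$. For fixed $j$, only finitely many of the numbers $\pr{z_j^0}{\sigma x_i}$ and $\pr{z_j^0}{z}$, $z \in Z$, exceed $a_j/2$. Choose $b_j \in \m$ such that $\beta_j = v(b_j)$ lies in $(a_j/2, 3a_j/4)$ and avoids these numbers, and such that the $\beta_j$ are distinct. Put $z_j = (\xi_j + [b_j])$. Then $\pr{z_j}{z_j^0} = \beta_j$, so $\pr{z_j}{\sigma x_i} \leq \beta_j$ and $\pr{z_j}{z} \leq \beta_j$ for all $i$, $\sigma$ and $z \in Z$. Thus $O_j$ misses $Z$. If $O_j$ met $O_i$ with $\beta_j < \beta_i$, we would have $\pr{z_j}{\sigma z_i} > \beta_j$ for some $\sigma$. This would give $\pr{z_j}{\sigma x_i} > \beta_j$, which is false.
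\end{proof}

\section{The strategy}\label{strategy section}

Everything we need to know about ideals of $\A$ is contained in the following statement, whose proof occupies Section \ref{proof section}.

\begin{prop}\label{strategy prop}
\begin{enumerate}
\item[]
\item\label{null} If $h, f_1, \ldots, f_r \in \A$ and $u_h \geq \min_i u_{f_i}$, then $h^4 \in (f_1, \ldots, f_r)$.
\item\label{real} For every potential $u$ there are $f_1, f_2 \in \A$ with $u/2 \leq \min(u_{f_1}, u_{f_2}) \leq 2u$.
\end{enumerate}
\end{prop}

From now on a \emph{valuation} $w$ on $\A$ may have any rank and any support, and is required to be nonnegative on $\A$. We write $f \preceq g$ if $w(f) \leq Nw(g)$ for some $N \in \N$. This is a total preorder. We denote its strict part by $\prec$ and the associated equivalence relation by $\asymp$. A prime ideal $P$ is a \emph{prime of $w$} if $g \prec f$ whenever $f \in P$ and $g \notin P$. The primes of $w$ form a chain. Conversely, every chain of primes consists of primes of a single valuation. For finite chains this is classical, and the general case follows by taking an ultraproduct over the finite subchains.

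For each potential $u$, fix a pair $f_1, f_2$ as in Proposition \ref{strategy prop}\eqref{real}. Put $w(u) = \min(w(f_1), w(f_2))$, and say that $u$ \emph{lies in} a prime $P$ if $f_1, f_2 \in P$. For potentials $u_1, u_2, u', u''$ and $N_1, N_2 \in \N$ we have
\begin{equation}\label{key}
\begin{split}
&\min(N_1u_1, N_2u_2) \leq u' + u'' \\
&\qquad \Longrightarrow \quad \min(N_1w(u_1), N_2w(u_2)) \leq 16\,(w(u') + w(u'')).
\end{split}
\end{equation}
Indeed, let $f'$ and $f''$ be members of the pairs of $u'$ and $u''$. By Proposition \ref{strategy prop}\eqref{null}, applied to $h = (f'f'')^4$, the element $(f'f'')^{16}$ lies in the ideal generated by the $N_i$-th powers of the members of the pair of $u_i$, for $i = 1, 2$.

We extend $\preceq$ to potentials. Then $u_f \asymp f$, and $u \leq Nu'$ implies $u \preceq u'$. Moreover $\min(u,u')$ is equivalent to the smaller of $u$ and $u'$ under $\preceq$, and $u + u'$ is equivalent to the larger. Taking for $w$ the trivial valuation with support $P$, we obtain the corresponding rules for lying in $P$.

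Let $\Psi$ be the set of maps $\psi \colon \N \to \N$ with $\psi(j) \leq j$ and $\psi(j) \to \infty$. Write $\psi \ll \psi'$ if $\psi'(j)/\psi(j) \to \infty$. A \emph{scale} for $w$ is a family of potentials $(H_\psi)_{\psi \in \Psi}$ such that $H_\psi \prec H_{\psi'}$ whenever $\psi \ll \psi'$. It lies \emph{between} $g$ and $e$ if $g \preceq H_\psi \preceq e$ for all $\psi$. The following counting argument is classical.

\begin{lem}\label{count}
If $w$ has a scale, then it has $2^{\aleph_1}$ primes each of which contains one member of the scale and omits another. If the scale lies between $g$ and $e$, these primes contain $e$ and omit $g$.
\end{lem}

\begin{proof}
Suppose $\alpha_i \ll \beta_l$ for all $i, l \in \N$. Then some $\psi \in \Psi$ satisfies $\alpha_i \ll \psi \ll \beta_l$ for all $i,l$. To see this, choose $j_1 < j_2 < \cdots$ such that $n^2 \max_{i \leq n} \alpha_i \leq \min_{l \leq n} \beta_l$ on $[j_n, \infty)$. Put $\psi = n \max_{i \leq n} \alpha_i$ on $[j_n, j_{n+1})$ and $\psi = 1$ below $j_1$.

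Fix $\psi_- \ll \psi_+$. By recursion on the length, attach to each binary sequence $\sigma$ of countable ordinal length an element $\psi_\sigma$ with $\psi_- \ll \psi_\sigma \ll \psi_+$, such that $\psi_{\sigma|\alpha} \ll \psi_\sigma$ if $\sigma(\alpha) = 1$ and $\psi_\sigma \ll \psi_{\sigma|\alpha}$ if $\sigma(\alpha) = 0$. For $\tau \in \{0,1\}^{\omega_1}$, let $P_\tau$ consist of the $f$ such that $H_{\psi_-} \prec f$, and $H_{\psi_{\tau|\alpha}} \prec f$ whenever $\tau(\alpha) = 1$. This is a prime of $w$ that contains $H_{\psi_+}$ and omits $H_{\psi_-}$. It contains $H_{\psi_{\tau|\alpha}}$ exactly when $\tau(\alpha) = 0$, so the $P_\tau$ are distinct.
\end{proof}

We have two ways of building scales. The first varies the multiplicities of atoms, and the second varies their depths.

\begin{lem}\label{sums}
Let $V_1, V_2, \ldots$ be potentials such that $\sum_j jV_j$ is a potential with $w(\sum_j jV_j) \neq \infty$. If $V_i \prec \sum_j V_j$ for every $i$, then $H_\psi = \sum_j \psi(j)V_j$ is a scale.
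\end{lem}

\begin{proof}
Let $\psi \ll \psi'$ and $N \in \N$. Then $NH_\psi \leq H_{\psi'} + V$ for some finite sum $V$ of the $V_j$, and $V \prec H_\psi$. By \eqref{key}, $Nw(H_\psi) \leq 16(w(H_{\psi'}) + w(H_\psi))$. As $0 < w(H_\psi) < \infty$ and $N$ is arbitrary, $H_\psi \prec H_{\psi'}$.
\end{proof}

\begin{prop}\label{divisible}
Let $e, g \in \A$ with $w(g) > 0$ and $w(e) \neq \infty$. If $g \prec u_e^{[k]}$ for all $k$, then there is a scale between $g$ and $e$.
\end{prop}

\begin{proof}
Put $V_j = \min(u_g, u_e^{[4^j]})$. Then $V_j \asymp g$ and $\sum jV_j \leq u_e$. For every $N$ we have $\min(Nu_g, Nu_e^{[4^N]}) \leq \sum V_j$, so $Nw(u_g) \leq 16\,w(\sum V_j)$ by \eqref{key}. Hence $g \prec \sum V_j$, and Lemma \ref{sums} applies.
\end{proof}

We now study the opposite case. Suppose that $e, g \in \A$ are nonzero and that
\begin{equation}\label{thin}
w(g) > 0, \qquad g \prec e, \qquad u_e^{[k]} \preceq g \quad \text{for some fixed } k.
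\end{equation}
Here $w(e) = \infty$ is allowed. Put $\Gamma = ku_g + 2ku_e^{[k]}$. Then $\Gamma \asymp g$, and $\Gamma > 0$ everywhere. If $m_\Gamma(x) > 0$, then $m_{u_e}(x) \leq m_\Gamma(x)$, as one sees by treating the cases $m_{u_e}(x) \geq k$ and $m_{u_e}(x) < k$ separately. By \eqref{integral}, $u_e(x) \leq \Gamma(x)$ for every such disc $x$.

If $y \in Y$ is not an atom of $\Gamma$, let $a(y)$ be the maximum of $\pr{y}{x}$ over the atoms $x$ of $\Gamma$, or $0$ if there are none. The \emph{cell} of $y$ is $\{y' : \pr{y}{y'} > a(y)\}$. Distinct cells are disjoint, and $G$ permutes the cells. On the cell of $y$ the function $\Gamma$ is constant, finite and at least $a(y)$. At a point in no cell, $\Gamma$ is infinite. We claim:
\begin{equation}\label{cells}
\parbox{0.82\textwidth}{The cell of $y$ contains fewer than $k$ zeros of $e$. The other zeros and the constant term contribute at most $\Gamma(y)$ to $u_e(y)$.}
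\end{equation}
Indeed, $k$ zeros in the cell would lie in a disc inside the cell with $m_\Gamma > 0$. If $a(y) > 0$, the contribution in question is at most $u_e(D(y,a(y))) \leq \Gamma(y)$. If $a(y) = 0$, it is $v_0(e) \leq \Gamma(y)$.

Each orbit of cells contains fewer than $k$ orbits of zeros, counted with multiplicity. So $u_e$ is the sum of a potential that is at most $\Gamma$ and of $k$ potentials of the form
\[
U = \sum_{n \in J} U_n, \qquad U_n = \sum_{z \in Gy_n} \pr{\,\cdot\,}{z},
\]
where the $y_n$ are zeros of $e$ lying in pairwise nonconjugate cells $E_n$. One of these $k$ potentials satisfies $U \asymp e$, and we fix it. Put $\gamma_n = \Gamma(y_n)$, and put $U_B = \sum_{n \in B} U_n$ for $B \subseteq J$. By \eqref{cells},
\begin{equation}\label{outside}
U_B \leq \Gamma \quad \text{outside the conjugates of the cells } E_n,\ n \in B.
\end{equation}
For a sequence $\lambda = (\lambda_n)$ of real numbers $\lambda_n \geq 1$, let $U^\lambda$ be obtained from $U$ by replacing each atom $z \in Gy_n$ by $D(z, \lambda_n\gamma_n)$. Again by \eqref{cells},
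\begin{equation}\label{truncation}
\lambda_n\gamma_n \leq U^\lambda(y_n) \leq (k+1)\lambda_n\gamma_n .
\end{equation}
For disjoint $B$ and $B'$ we have $U_{B \cup B'} = U_B + U_{B'}$ and $\min(U_B, U_{B'}) \leq \Gamma$. Hence
\[
\cU = \{B \subseteq J : g \prec U_B\}
\]
is an ultrafilter on $J$, and $U_B \asymp e$ for all $B \in \cU$.

\begin{lem}\label{evaluation}
Assume \eqref{thin}, and let $u$ and $u'$ be potentials.
\begin{enumerate}
\item If $g \preceq u' \prec e$, and for some $N$ we have $u(y_n) \leq Nu'(y_n)$ for most $n$, then $u \preceq u'$.
\item If $g \preceq u \prec e$, and for every $N$ we have $Nu(y_n) \leq u'(y_n)$ for most $n$, then $u \prec u'$.
\item We have $g \prec u$ if and only if $\lim_\cU u(y_n)/\gamma_n = \infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that if $u(y_n) \leq u'(y_n)$ for all $n \in B$, then
\begin{equation}\label{comparison}
\min(U_B, u) \leq \Gamma + ku'.
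\end{equation}
By \eqref{outside} it suffices to check this at a point $y \in E_n$ with $n \in B$. Let $z \in Gy_n$ maximize $d = \pr{y}{z}$. Then $U_B(y) \leq \Gamma(y) + kd$ by \eqref{cells}. Lemma \ref{potentials}\eqref{lip} gives $\min(d, u(y)) = \min(d, u(z)) \leq \min(d, u'(z)) \leq u'(y)$. This proves \eqref{comparison}.

For (1), apply \eqref{comparison} to $u$ and $Nu'$, and use that $\Gamma + kNu' \asymp u' \prec U_B$. For (2), apply it to $Nu$ and $u'$. Since $u \prec U_B$, \eqref{key} gives $Nw(u) \leq 16(w(\Gamma) + w(ku'))$ for all $N$. As $\Gamma \preceq u$ and $0 < w(u) < \infty$, this excludes $u' \preceq u$. Part (3) follows by comparing $u$ with $\Gamma$ by means of (1) and (2).
\end{proof}

\begin{prop}\label{indivisible}
Assume \eqref{thin}. If $f \in \A$ and $g \prec f \prec e$, then there is a scale between $g$ and $f$.
\end{prop}

\begin{proof}
Put $\rho_n = u_f(y_n)/\gamma_n$. By Lemma \ref{evaluation}(3), $\lim_\cU \rho_n = \infty$. Moreover $\rho_n < \infty$ for most $n$, since otherwise part (1) would give $U \preceq f$. Put $j_n = \lceil \rho_n \rceil$ if $0 < \rho_n < \infty$, and $j_n = 1$ otherwise. Let $H_\psi = U^\lambda$ with $\lambda_n = \psi(j_n)$. In view of \eqref{truncation}, parts (3) and (1) of the lemma give $g \prec H_\psi \preceq f$. Part (2) then gives $H_\psi \prec H_{\psi'}$ for $\psi \ll \psi'$.
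\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}(b)]
Consider a saturated chain with four members $P_0 \subset P_1 \subset P_2 \subset P_3$. Choose $w$ such that all members of the chain are primes of $w$. Pick $e \in P_1 \setminus P_0$, $f \in P_2 \setminus P_1$ and $g \in P_3 \setminus P_2$. Then $w(g) > 0$, $g \prec f \prec e$ and $w(e) \neq \infty$. Either Proposition \ref{divisible} or Proposition \ref{indivisible} applies, and gives a scale between $g$ and $e$. By Lemma \ref{count} there are $2^{\aleph_1}$ primes of $w$ between $P_0$ and $P_3$. They belong to the chain because it is saturated.
\end{proof}

\begin{rem}
For the chain \eqref{BK chain} we may take $e = [\varpi]$ and $g = p$. Then Proposition \ref{divisible} applies, and $H_\psi$ corresponds to the Newton polygon in which the slope $4^{-j}$ occurs $\psi(j)$ times. In this case our argument is a form of the comparison of Newton polygons in \cite{LL}.
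\end{rem}

\section{The proof of Theorem \ref{main thm}(a)}\label{interval section}

Let $P_0 \subset P_1 \subset P_2$ be primes, and suppose for a contradiction that there is no chain of $2^{\aleph_1}$ primes between $P_0$ and $P_2$. By part (b), there is then no chain of four primes containing $P_0$ and contained in $P_2$.

Choose $w$ such that the $P_i$ are primes of $w$, and pick $e \in P_1 \setminus P_0$ and $g \in P_2 \setminus P_1$. By Lemma \ref{count} there is no scale between $g$ and $e$. Hence \eqref{thin} holds, by Proposition \ref{divisible}, and we use the notation introduced after \eqref{thin}. Our aim is to construct a different valuation that does have a scale. Put
\[
x_n = D(y_n, \gamma_n), \qquad \nu(u) = \lim_\cU u(x_n)/\gamma_n \in [0, \infty].
\]
By \eqref{cells} we have
\begin{equation}\label{at xn}
\gamma_n \leq U_n(x_n) \leq U(x_n) \leq (k+1)\gamma_n .
\end{equation}
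The map $h \mapsto \nu(u_h)$ is a valuation. So $P = \{h : \nu(u_h) = \infty\}$ and $Q = \{h : \nu(u_h) > 0\}$ are prime ideals.

\begin{lem}\label{inside}
We have $P_0 \subseteq P$ and $Q \subseteq P_2$. The ultrafilter $\cU$ is not principal.
\end{lem}

\begin{proof}
Suppose that $h \in P_0$ and $\nu(u_h) < N$. For most $n$ we then have $m_{u_h}(x_n) < N$, and so $u_h^{[N]}(y_n) = u_h^{[N]}(x_n) \leq \gamma_n$. By Lemma \ref{evaluation}(3), $u_h^{[N]} \preceq g$. Thus \eqref{thin} also holds with $h$ in place of $e$. Proposition \ref{indivisible}, applied to $g \prec e \prec h$, gives a scale between $g$ and $e$, which is impossible. Hence $P_0 \subseteq P$.

Let $0 \neq h \in Q$. Choose $N$ and $B \in \cU$ such that $(k+1)\gamma_n \leq Nu_h(x_n)$ for $n \in B$. Let $X$ be obtained from $U_B$ by replacing each atom $z \in Gy_n$ by $D(z, \gamma_n)$. By \eqref{at xn} and Lemma \ref{potentials}\eqref{dom}, $X \leq Nu_h$. If $\pr{y}{z} > \gamma_n$ for some $n \in B$ and $z \in Gy_n$, then $y$ lies in the cell of $z$, and $X(y) \geq \gamma_n = \Gamma(y)$. For all other $y$ we have $X(y) = U_B(y)$. So $\min(U_B, \Gamma) \leq X$. It follows that $g \preceq h$, and $h \in P_2$.

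If $\cU$ were principal, we would have $P = (0)$ and $Q = \M$, and the chain \eqref{BK chain} would give a contradiction.
\end{proof}

The next lemma is modelled on Hoffman's factorization of Blaschke products \cite{Hoffman}.

\begin{lem}\label{thinning}
There are sets $B_1 \supseteq B_2 \supseteq \cdots$ in $\cU$, with empty intersection, such that $U_{B_j \setminus \{n\}}(y_n) \leq 4^{-j}\gamma_n$ for all $n \in B_j$.
\end{lem}

\begin{proof}
The numbers $c_{nm} = |Gy_n|\,U_m(y_n)$, for $n \neq m$, are symmetric in $n$ and $m$. By \eqref{outside}, $\sum_{m \neq n} c_{nm} \leq |Gy_n|\gamma_n$. Colour a finite subset of $J$ with $4^j$ colours so as to minimize the sum of $c_{nm}$ over the pairs of equal colour. Since recolouring one index $n$ cannot lower this sum, the indices $m \neq n$ of the same colour as $n$ satisfy $\sum_m U_m(y_n) \leq 4^{-j}\gamma_n$. By compactness, all of $J$ has a colouring with this last property, and one of its colour classes lies in $\cU$. Intersecting these classes for successive $j$ and removing finite sets gives the $B_j$.
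\end{proof}

For $n \in B_1$ let $j_n$ be the largest $j$ with $n \in B_j$, and put $j_n = 1$ otherwise. Then $\lim_\cU j_n = \infty$.

\begin{lem}\label{slow}
There is an $h \in P$ such that $u_h(x_n) < j_n\gamma_n$ for most $n$.
\end{lem}

\begin{proof}
For $0 < \theta < 1$ consider the prime ideal
\[
Q_\theta = \{h \in \A : \textstyle\lim_\cU u_h(y_n)/(j_n^\theta\gamma_n) = \infty\}.
\]
These ideals form a chain, and they lie in $P_2$ by Lemma \ref{evaluation}(3). They are distinct: by \eqref{truncation}, the potential $U^\lambda$ with $\lambda_n = j_n^{\theta'}$ lies in $Q_\theta$ exactly when $\theta < \theta'$. If the lemma were false, they would all contain $P$, and hence $P_0$. This is impossible.
\end{proof}

Fix such an $h$. For $j \in \N$ and $n \in B_j$, let $x_{n,j} \supset x_n$ be the disc on the ray to $y_n$ with $U_n(x_{n,j}) = 4^{-j}\gamma_n$. It is stable under the stabilizer $G_n$ of $y_n$. Each $n$ lies in only finitely many $B_j$, so Lemma \ref{generic} applies to these discs, with $Z$ the set of atoms of $U$. It yields points $z_{n,j}$ fixed by $G_n$, discs $x'_{n,j} \supseteq x_{n,j}$ containing $z_{n,j}$, and disjoint sets $O_{n,j}$. Put
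\[
U_{n,j} = \sum_{\sigma \in G/G_n} \pr{\,\cdot\,}{\sigma z_{n,j}}, \qquad W_j = \sum_{n \in B_j} U_{n,j}, \qquad V_j = \min\bigl(W_j, u_h^{[4^j]}\bigr).
\]
By \eqref{compare} we have $U_{n,j} \leq U_n$ outside $O_{n,j}$, and $U_{n,j}(y_n) \leq U_n(x_{n,j})$. Together with Lemma \ref{thinning} this gives
\[
W_j(x_n) \leq W_j(y_n) \leq 2 \cdot 4^{-j}\gamma_n \qquad \text{for } n \in B_j.
\]
In particular $W_j$ and $V_j$ are potentials, and so is $\sum jV_j \leq u_h$.

Let $n \in B_1$ satisfy the inequality of Lemma \ref{slow}. For $j \leq j_n$ we have just seen that $V_j(x_n) \leq 2 \cdot 4^{-j}\gamma_n$. For $j > j_n$ we have $V_j(x_n) \leq 4^{-j}u_h(x_n) \leq j4^{-j}\gamma_n$. Therefore
\begin{equation}\label{finite}
\nu\Bigl(\sum_j jV_j\Bigr) < \infty .
\end{equation}

Next, $U_{n,j}(x'_{n,j}) = U_n(x'_{n,j})$, and by concavity this number lies between $\frac12 4^{-j}\gamma_n$ and $4^{-j}\gamma_n$. Let $x''_{n,j} \subset x'_{n,j}$ be the disc on the ray to $z_{n,j}$ with $U_{n,j}(x''_{n,j}) = j\gamma_n$, and put
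\[
\nu_j(u) = \lim_\cU u(x''_{n,j})/\gamma_n .
\]
Lemma \ref{potentials}\eqref{harnack}, applied to the rays to $z_{n,j}$ and to $y_n$, together with \eqref{at xn}, shows that every potential $u$ satisfies
\begin{align*}
u(x'_{n,j}) &\leq u(x''_{n,j}) \leq 2j4^j\, u(x'_{n,j}),\\
u(x'_{n,j}) &\leq u(x_n) \leq 2(k+1)4^j\, u(x'_{n,j}).
\end{align*}
So each of $\nu_j$ and $\nu$ is bounded by a multiple of the other. Since $u_h^{[4^j]}(x_n) \geq 4^{-j}u_h(x_n) - \gamma_n$ and $h \in P$, it follows that $\nu_j(u_h^{[4^j]}) = \infty$. Hence
\begin{equation}\label{large}
\nu_j(V_j) = \nu_j(W_j) \geq j .
\end{equation}
On the other hand, let $i \neq j$. The point $z_{n,j}$ lies in no $O_{m,i}$, and $O_{n,j}$ contains no atom of $U$. Therefore $W_i(z_{n,j}) \leq U(z_{n,j}) = U(x'_{n,j}) \leq U(x_n)$, and \eqref{at xn} gives
\begin{equation}\label{small}
\nu_j(V_i) \leq k+1 \qquad \text{for } i \neq j.
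\end{equation}

Let $w'$ be the ultraproduct of the valuations $f \mapsto \nu_j(u_f)$ along a nonprincipal ultrafilter on the indices $j$. It is $\infty$ exactly on $P$ and positive exactly on $Q$. For a potential $u$, the value $w'(u)$ agrees with the class of $(\nu_j(u))_j$ up to a factor $2$. By \eqref{finite}, \eqref{large} and \eqref{small}, the $V_j$ satisfy the hypotheses of Lemma \ref{sums} for $w'$. By Lemma \ref{count} there is a chain of $2^{\aleph_1}$ primes between $P$ and $Q$. These lie between $P_0$ and $P_2$ by Lemma \ref{inside}. This contradiction proves Theorem \ref{main thm}(a). \qed

\section{The proofs of Theorems \ref{heights} and \ref{sharp}}\label{height section}

\begin{proof}[Proof of Theorem \ref{heights}]
Suppose first that $P \not\subseteq W(\m)$. Then $P$ contains a primitive element $f$. As $f$ has finitely many zeros and $v_0(f) = 0$, the potential $\sum_{z' \in Gz} \pr{\,\cdot\,}{z'}$ lies in $P$ for some zero $z$. By Lemma \ref{rational}, this potential is $u_\xi$, where $\xi \in \A$ is the norm of a generator of $z$. Every element of $z \cap \A$ is divisible by $\xi$ in $\A_C$, and the quotient lies in $\A_C \cap W(K)[1/p] = \A$. So $z \cap \A = \xi\A$.

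If a prime contains $\xi$ and some $f' \notin z$, then it contains $\min(u_\xi, u_{f'})$, which is bounded by Lemma \ref{potentials}\eqref{lip}. Such a prime contains $\pp$ and the primitive element $\xi$, so it is $\M$. Thus $P = \xi\A$ and $\dim \A/P = 1$. Since $\bigcap_n \xi^n\A = 0$, the height of $P$ is $1$.

Now let $(0) \neq P \subseteq W(\m)$. Part (b) follows from $\A/W(\m) = W(\kappa)$ and from Theorem \ref{main thm}(a), applied to $P \subset W(\m) \subset \M$. For (a), let $0 \neq f \in P$ and write $u_f = v_0(f) + F$. The potential $F$ has infimum $0$, so it does not lie in $\pp = \{v_0 > 0\}$. If $P \subseteq \pp$, it follows that the constant $v_0(f)$ lies in $P$, so that $P = \pp$. Thus $\pp$ has height $1$.

If $P \neq \pp$, we can therefore choose $f \in P$ with $v_0(f) = 0$. It has infinitely many zeros. Group them into finite $G$-stable blocks, with potentials $V_1, V_2, \ldots$, such that $V_j(D(o,1)) \leq 4^{-j}$ for $j \geq 2$. Each $V_j$ is the potential of a primitive element, so it does not lie in $P$. Let $w$ be the valuation of a valuation ring of $\operatorname{Frac} \A$ dominating $\A_P$. Then $w(V_j) = 0 < w(\sum V_j)$, and Lemmas \ref{sums} and \ref{count} finish the proof.
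\end{proof}

For Theorem \ref{sharp}, let $\cU$ be a selective ultrafilter on $\N$. We use the standard fact that $\cU$ is rapid: for every $\phi \colon \N \to [0,\infty)$ tending to infinity, there is a $B \in \cU$ with $|B \cap [1,n]| \leq \phi(n)$ for all $n$. Put
\[
s_n = p^{-n}, \qquad y_n = (p - [\varpi^{1/p^n}]), \qquad P_\cU = \{f \in \A : f \in y_n \text{ for most } n\}.
\]
For $B \in \cU$, the potential $U_B = \sum_{n \in B} \pr{\,\cdot\,}{y_n}$ lies in the prime $P_\cU$, so $P_\cU \neq (0)$. This prime contains neither $[\varpi]$ nor any primitive element. By Theorem \ref{heights}, its height and coheight are at least $2^{\aleph_1}$.

\begin{lem}\label{cuts}
The number of primes comparable with $P_\cU$ is at most the number of final segments of the ordered set $\R^\N/\cU$.
\end{lem}

\begin{proof}
Let $P \subseteq P_\cU$ and $0 \neq f \in P$. Suppose that $\ord_{y_n} f \leq \ord_{y_n} f'$ for all $n$ in some $B \in \cU$. Write $u_f = u_1 + u_2$, where $u_1$ collects the atoms $y_n$ with $n \in B$. Then $u_2$ is finite at these points, so it does not lie in $P_\cU$. Hence $u_1$ lies in $P$, and $u_1 \leq u_{f'}$ gives $f' \in P$. So $P$ is determined by the final segment generated by the sequences $(\ord_{y_n} f)_n$ with $0 \neq f \in P$.

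Now let $P_\cU \subseteq P \neq \M$. By Theorem \ref{heights}, $P \subseteq W(\m)$. Let $f \in P$ and $f' \in W(\m)$ be nonzero, with $u_f(y_n) \leq u_{f'}(y_n)$ for all $n$ in some $B \in \cU$. Since $f'$ has infinite degree, we may shrink $B$ so that $|B \cap [1,n]| \leq v_{s_n}(f')/s_n$ for all $n$. As $v_s(f')/s$ is nonincreasing in $s$ and $\sum_{m \geq n} s_m \leq 2s_n$, we get $U_B(D(o,s)) \leq 3v_s(f')$ for all $s > 0$.

Thus $U_B(y) \leq 3u_{f'}(y)$ unless $\pr{o}{y} = s_n$ for some $n \in B$. In that case $U_B(y) \leq 3u_{f'}(y) + \pr{y}{y_n}$, while $\min(\pr{y}{y_n}, u_f(y)) \leq u_{f'}(y)$ by Lemma \ref{potentials}\eqref{lip}. Hence $\min(U_B, u_f) \leq 4u_{f'}$, and $f' \in P$. So $P$ is determined by the final segment generated by the sequences $(u_f(y_n))_n$ with $f \in P \setminus P_\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Over a model of GCH, force with the countable support product of $\omega_2$ copies of Sacks forcing. We use the following known properties of this extension \cite{Baumgartner, Laver}. Cardinals are preserved and $2^{\aleph_0} = 2^{\aleph_1} = \aleph_2$. Every real is the value, at countably many of the generic reals, of a Borel function coded in the ground model. A selective ultrafilter of the ground model generates a selective ultrafilter $\cU$.

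We show, by Kunen's isomorphism of names argument, that $\R^\N/\cU$ has no strictly decreasing sequence of length $\omega_2$. Suppose a condition $q$ forces $(\dot r_\alpha)_{\alpha < \omega_2}$ to represent one. For each $\alpha$ choose $q_\alpha \leq q$, a countable set $S_\alpha \subseteq \omega_2$ containing its support, and a Borel function $F_\alpha$, such that $q_\alpha$ forces $\dot r_\alpha$ to be the value $\dot F_\alpha$ of $F_\alpha$ at the generic reals indexed by $S_\alpha$. By CH in the ground model and the $\Delta$-system lemma, there are $\alpha < \beta$ and a bijection $S_\alpha \to S_\beta$ that is the identity on $S_\alpha \cap S_\beta$ and carries $(q_\alpha, F_\alpha)$ to $(q_\beta, F_\beta)$. Extend it to an involution of $\omega_2$. The induced automorphism of the forcing fixes the condition $q_\alpha \cup q_\beta$ and the name of $\cU$, and it exchanges $\dot F_\alpha$ and $\dot F_\beta$. So this condition forces each of $\dot F_\alpha$ and $\dot F_\beta$ to be smaller than the other modulo $\cU$, which is absurd.

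Every final segment of $\R^\N/\cU$ is therefore generated by at most $\aleph_1$ elements, and there are at most $(2^{\aleph_0})^{\aleph_1} = 2^{\aleph_1}$ final segments. By Lemma \ref{cuts}, the prime $P_\cU$ has the required height and coheight.
\end{proof}

\section{The proof of Proposition \ref{strategy prop}}\label{proof section}

This section uses only Section \ref{review}. For a perfect complete extension $L$ of $K$ and $s \geq 0$, let $\Lambda_s \subseteq W(L)$ be the set of all $\sum [b_n]p^n$ with $v(b_n) \geq -ns$. It is the $p$-adic closure of the subring $\{v_s \geq 0\}$ of $\A_L[1/[\varpi]]$. So it is a ring in which the elements congruent to $1$ modulo $p$ are units. An element $f \equiv [c] \bmod p$ of $\A_L$, with $c \neq 0$, lies in $[c]\Lambda_s$ exactly when all its slopes are at most $s$.

\begin{lem}\label{division}
Let $f, g \in \A_C$ be nonzero. If $v_0(f) \leq v_0(g)$ and $\ord_y f \leq \ord_y g$ for all $y \in Y$, then $f$ divides $g$ in $\A_C$.
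\end{lem}

\begin{proof}
With the notation of \eqref{factorization}, write $g = (\prod_{i \leq N} \xi_{z_i})g_N$, so that $v_0(g_N) = v_0(g)$. Then $g/f = g_N/f_N$ lies in $[b/c_N]\Lambda_{s_N}$ for every $b \in C$ with $v(b) \leq v_0(g)$. Its $n$-th Teichm\"uller coefficient thus has valuation at least $v_0(g) - v(c_N) - ns_N$. As $N \to \infty$, this tends to $v_0(g) - v_0(f) \geq 0$.
\end{proof}

\begin{lem}\label{descent}
There is a complete algebraically closed extension $C'$ of $C$ with the following properties.
\begin{enumerate}
\item Some unit $t \in \mathcal{O}_{C'}$ has residue transcendental over the residue field of $C$.
\item If $I$ is an ideal of $\A$ and $g \in \A \cap I\A_{C'}$, then $W(\m)g \subseteq I$.
\end{enumerate}
\end{lem}

\begin{proof}
As $R$ is perfect and henselian, a maximal subfield of $R$ maps isomorphically onto $\kappa$. Let $\kappa_1 = \kappa(t^{1/p^\infty})$. The $\varpi$-adic completion of $R \otimes_\kappa \kappa_1$ is the valuation ring of a perfect complete field $K_1$ with residue field $\kappa_1$. The ring $\A_{K_1}$ is the $(p, [\varpi])$-adic completion of the free $\A$-module on the Teichm\"uller lifts of a basis of $\kappa_1/\kappa$ containing $1$. So there is an $\A$-linear retraction $\A_{K_1} \to \A$. Let $C' \supseteq C$ be a completed algebraic closure of $K_1$. Then (1) holds.

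Let $g \in \A \cap I\A_{C'}$ and $\epsilon \in W(\m)$. Only countably many elements of $C'$ are involved in writing $g$ as an element of $I\A_{C'}$. Hence $g \in I\A_M$, where $M$ is the completed union of a tower $K_1 \subseteq K_2 \subseteq \cdots$ of finite Galois extensions of $K_1$. The trace maps $W(\m_{K_{n+1}}) \to W(\m_{K_n})$ are surjective, since by \eqref{trace} they are surjective modulo $p$. Choose $\epsilon_n \in W(\m_{K_n})$ with $\epsilon_1 = \epsilon$ and $\Tr \epsilon_{n+1} = \epsilon_n$.

The maps $f \mapsto \Tr_{K_n/K_1}(\epsilon_n f)$ on the rings $\A_{K_n}$ are compatible and $\A$-linear. They extend to $\A_M$, which is the $(p, [\varpi])$-adic completion of $\bigcup_n \A_{K_n}$. Composing with the retraction, we get an $\A$-linear map $\A_M \to \A$ that sends $1$ to $\epsilon$. Hence $\epsilon g \in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strategy prop}\eqref{null}]
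We may assume that $h$ and the $f_i$ are nonzero. Put $I = (f_1, \ldots, f_r)$. The hypothesis at the discs $D(o,s)$ shows that the degree of $h$ is at least the smallest degree of an $f_i$. Reducing to $W(\kappa)$, we find $\epsilon \in W(\m)$ with $h \equiv \epsilon \bmod I$, and we may assume $\epsilon \neq 0$. Since $h^4 \equiv \epsilon^2h^2 \bmod I$, Lemma \ref{descent} reduces us to proving that $\epsilon h^2 \in I\A_{C'}$.

We apply Section \ref{review} and Lemma \ref{division} with $C'$ as the ground field, and write $Y' \supseteq Y$ for the resulting set of points. Put $\phi = \sum_i [t]^if_i$. By the choice of $t$, we have $v_y(\phi) = \min_i v_y(f_i)$ for all $y \in Y$. By \eqref{limit},
\begin{equation}\label{phi}
u_\phi = \min_i u_{f_i} \leq u_h \quad \text{on all discs of $Y'$ that meet $Y$.}
\end{equation}
Letting the depth tend to $0$ and to $\infty$, we obtain
\begin{equation}\label{orders}
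v_0(\phi) = \min_i v_0(f_i) \leq v_0(h), \qquad \ord_y \phi = \min_i \ord_y f_i \leq \ord_y h
\end{equation}
for $y \in Y$.

Let $Z \subseteq Y$ be the set of zeros of $pf_1 \cdots f_r$. For $z \in Y' \setminus Z$ put $\alpha = \max_{y \in Z} \pr{z}{y}$, and let
\[
E = \{y \in Y' : \pr{y}{z} > \alpha\}, \qquad x_E = D(z, \alpha).
\]
The sets $E$ partition $Y' \setminus Z$, and each $x_E$ meets $Y$. We consider those $E$ that contain zeros of $\phi$. For such an $E$, let $z_1, \ldots, z_d$ be these zeros and put $F_E = \xi_{z_1} \cdots \xi_{z_d}$. Using \eqref{phi}, choose $i$ with $u_{f_i}(x_E) = u_\phi(x_E)$, and put
\[
s_E = \pr{o}{x_E}, \qquad N_E = \lfloor u_\epsilon(x_E)/s_E \rfloor, \qquad b_E = p^{N_E}f_i\,\phi/F_E .
\]
Then $b_E$ has no zeros in $E$, and $u_{\epsilon h^2}(x_E) \geq u_{b_E}(x_E) + d\alpha$.

We claim that every $g \in \A_{C'}$ with $u_g(x_E) \geq u_{b_E}(x_E) + l\alpha$ lies in the ideal $(b_E, \xi_{z_1} \cdots \xi_{z_l})$, for $0 \leq l \leq d$. This is trivial for $l = 0$. For $l \geq 1$, note that $v_{z_l}(b_E) = u_{b_E}(x_E)$ and $v_{z_l}(g) \geq u_g(x_E)$. So $g = [c]b_E + \xi_{z_l}g'$ with $v(c) \geq l\alpha$. Then $u_{g'}(x_E) \geq u_{b_E}(x_E) + (l-1)\alpha$, and the claim follows by induction. In particular, there is $c_E \in \A_{C'}$ with $\epsilon h^2 \equiv c_Eb_E \bmod F_E$.

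For each $s > 0$, only finitely many of the sets $E$ under consideration have $s_E \geq s$. Also $u_\epsilon(x_E) \geq v_{s_E}(\epsilon)$, and $\epsilon$ has infinite degree. So $N_E \to \infty$, and $\Sigma = \sum_E c_Eb_E$ converges $p$-adically. Grouping its terms according to $i$ shows that $\Sigma \in I\A_{C'}$.

The element $\epsilon h^2 - \Sigma$ is divisible by each $F_E$, because $F_E$ divides $\phi/F_{E'}$ for $E' \neq E$. By \eqref{orders}, it vanishes at each point of $Z$ to at least the order of $\phi$, and its value under $v_0$ is at least $v_0(\phi)$. By Lemma \ref{division} it is a multiple of $\phi$. Hence $\epsilon h^2 \in I\A_{C'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strategy prop}\eqref{real}]
Let $c$ be the constant term of $u$, and choose $b \in R$ with $c \leq v(b) \leq 2c$. Let $(x_j)$ be representatives of the orbits of atoms, repeated according to multiplicity, and let $G_{L_j}$ be the stabilizer of $x_j$. Apply Lemma \ref{generic}, with $Z = \{o\}$, to the $x_j$ of finite depth, each listed twice. This gives points $z_j^1$ and $z_j^2$. If $x_j$ is a point, put $z_j^1 = z_j^2 = x_j$, which is $L_j$-rational by Lemma \ref{rational}. For $i = 1, 2$, let $\xi_j^i \in \A$ be the norm of a generator of $z_j^i$ in $\A_{L_j}$, and put $u^i = \sum_j u_{\xi_j^i}$.

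By \eqref{compare}, there are disjoint sets $O^1, O^2 \subseteq Y \setminus \{o\}$ such that
\begin{equation}\label{ui}
u^i \geq \tfrac12(u - c) \ \text{ everywhere}, \qquad u^i \leq u - c \ \text{ outside } O^i .
\end{equation}
If $u$ has finitely many atoms, we can take $f_i = [b]\prod_j \xi_j^i$.

Assume now that there are infinitely many atoms. To make the product converge we add zeros on suitable \emph{circles} $\{y : \pr{o}{y} = s\}$. Choose $\eta_k \to 0$ with $m_u(D(o, \eta_k)) \geq k^2$. Fix $i$, and drop it from the notation where possible. Since $\pr{o}{z_j} \leq \pr{o}{x_j}$, the sum
\[
S = \sum_{z_j \neq o} [L_j : K]\,\pr{o}{z_j}
\]
is finite. We choose a strictly decreasing sequence $s_k \in v(K^\times) \cap (0, \eta_k)$ such that $S + \sum_k ks_k = v(d)$ for some $d \in R$. We also require it to avoid all the numbers $\pr{o}{z_j^1}$ and $\pr{o}{z_j^2}$ and, if $i = 2$, the sequence chosen for $i = 1$. This is possible because the excluded numbers accumulate only at $0$. Indeed, choose $d$ with $\tau_1 = v(d) - S \in (0, \eta_1)$. Then choose each $s_k$ so slightly below $\tau_k/k$ that $\tau_{k+1} = \tau_k - ks_k$ is less than $\min(\eta_{k+1}, s_k)$.

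Put $s_0 = \infty$. For $k \geq 0$, let $F_k$ be the product of the finitely many $\xi_j$ with $s_{k+1} < \pr{o}{z_j} < s_k$, divided by a Teichm\"uller element so that $F_k \equiv 1 \bmod p$ in $W(K)$. For $k \geq 1$, this is a unit of $\Lambda_{s_k}$. Write $F_k^{-1} = \sum_n [e_{k,n}]p^n$, choose $t_k \in R$ of valuation $s_k$, and put
\[
M_k = \sum_{n < k} [e_{k,n}]p^n + [t_k]^{-k}p^k .
\]
Then $[t_k]^kM_k \in \A$ is primitive of degree $k$, and its $k$ zeros lie on the circle $s_k$. As $M_kF_k \equiv 1 \bmod p^k$, the product
\[
g = [d]\,F_0 \prod_{k \geq 1} M_kF_k
\]
converges in $W(K)$. Its $N$-th partial product is $[d_N]\pi_N$, where $\pi_N \in \A$ is primitive and $v(d_N)$ decreases to $0$, by the choice of $d$. Similarly, all partial products of $g_N = [d_N]\prod_{k > N} M_kF_k$ lie in $\A$. So $g = \pi_Ng_N$, where $g_N \in \A$ has slopes at most $s_{N+1}$ and $v_0(g_N) \leq v(d_N)$. It follows that $v_0(g) = 0$ and that the zeros of $g$ are exactly those of the $F_k$ and the $M_k$.

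Put $f_i = [b]p^lg$, where $l$ is the number of $j$ with $z_j = o$. Then $u_{f_i} \geq v(b) + u^i \geq u/2$. If $s = \pr{o}{y}$ is none of the $s_k$, then by \eqref{integral} and the choice of the $\eta_k$, the added zeros contribute
\[
\sum_{k \geq 1} k\min(s_k, s) \leq u(D(o,s)) - c \leq u(y) - c
\]
to $u_{f_i}(y)$. By \eqref{ui}, we thus have $u_{f_i} \leq 2u$ outside the union of $O^i$ and the circles $s_k$. Since $o \notin O^i$, the set $O^i$ lies in the union of the circles through the points $z_j^i$. So the exceptional sets for $i = 1$ and $i = 2$ are disjoint, and $\min(u_{f_1}, u_{f_2}) \leq 2u$.
\end{proof}

\end{document}
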